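\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{step}{Step}
\newtheorem{case}{Case}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Erd\H{o}s--Hajnal coefficients of path tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path tournament $P_k$ is obtained from the transitive tournament on $k$ vertices by reversing its Hamiltonian path. Choromanski proved that an $n$-vertex tournament with no copy of $P_k$ has a transitive subtournament of order $n^{\Omega(1/(k\log^2 k))}$, and that the exponent cannot exceed $O(\log k/k)$. We close this gap by showing that the best exponent is $\Theta(\log k/k)$. The same upper bound holds for every prime tournament, so the largest Erd\H{o}s--Hajnal coefficient of a prime tournament on $k$ vertices is also $\Theta(\log k/k)$. In particular, the logarithm in the known upper bound for prime tournaments cannot be removed.
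\end{abstract}

\section{Introduction}

By a \emph{tournament} we mean an orientation of a finite complete graph. If $u \ra v$, then $v$ is a \emph{successor} of $u$, and $u$ is a \emph{predecessor} of $v$. For disjoint vertex sets $X$ and $Y$, the notation $X \Ra Y$ means that every edge between them is directed towards $Y$; we drop the braces around singletons. A tournament is \emph{transitive} if it has no directed cycle, and $\tr(G)$ is the largest order of a transitive subtournament of $G$. A tournament containing no copy of $H$ is \emph{$H$-free}. A set $X \subseteq V(G)$ is \emph{homogeneous} if no vertex outside $X$ has both a predecessor and a successor in $X$. We call $G$ \emph{prime} if it has no homogeneous set $X$ with $1<|X|<|V(G)|$. Logarithms are to base 2.

The \emph{Erd\H{o}s--Hajnal coefficient} $\xi(H)$ is the supremum of the numbers $\epsilon \ge 0$ such that $\tr(G)/|V(G)|^{\epsilon}$ is bounded away from zero over all non-null $H$-free tournaments $G$. Alon, Pach, and Solymosi~\cite{APS} showed that the conjecture of Erd\H{o}s and Hajnal~\cite{EH} is equivalent to the assertion that $\xi(H)>0$ for all $H$, and that it suffices to consider prime $H$. We are concerned with how large $\xi(H)$ can be when $H$ is prime.

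The \emph{path tournament} $P_k$ has vertices $v_1,\dots,v_k$, where for $a<b$ the edge between $v_a$ and $v_b$ is $v_b \ra v_a$ if $b=a+1$, and $v_a \ra v_b$ otherwise. It is prime for $k \ge 5$. Choromanski~\cite{Ch2} placed $\xi(P_k)$ between $\Omega(1/(k\log^2k))$ and $O(\log k/k)$. Our main result shows that the upper bound has the right order.

\begin{thm}\label{main}
Let $k \ge 2^{16}$, and let $G$ be a $P_k$-free tournament with $n$ vertices. Then
\[
\tr(G) \ge n^{(\log k)/(804k)}.
\]
\end{thm}

We have not tried to optimize the constants.

Section~\ref{prime} recalls the earlier bounds for prime tournaments, and Section~\ref{examples} describes the examples that match Theorem~\ref{main}. Section~\ref{prelim} contains three propositions, which are combined in Section~\ref{mainproof} to prove the theorem. In Section~\ref{largest} we deduce the order of the largest coefficient of a prime tournament.

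\section{Prime tournaments}\label{prime}

Without primeness, large tournaments can have large coefficients. There are infinitely many $H$ with $\xi(H)=1$, and they were described by Choromanski, Chudnovsky, and Seymour~\cite{CCS}. For prime tournaments the coefficient tends to zero, by the following known bound.

\begin{thm}[see \cite{Ch1}]\label{upper}
If $H$ is a prime tournament with $h$ vertices, then $\xi(H) \le (2+o(1))(\log h)/h$, where the $o(1)$ term depends only on $h$.
\end{thm}

Berger, Choromanski, and Chudnovsky~\cite{BCC} proved that the tournaments called galaxies, infinitely many of which are prime, have positive coefficients. Choromanski~\cite{Ch1} obtained the lower bound $\Omega(1/(h^5\log h))$ for prime galaxies on $h$ vertices, and $\Omega(1/(h\log h))$ for the subfamily of prime stars. He later treated path tournaments.

\begin{thm}[Choromanski \cite{Ch2}]
There is a constant $C>0$ such that $\xi(P_k) \ge C/(k\log^2 k)$ for all $k \ge 3$.
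\end{thm}

In \cite{Ch1} he also proposed that $\xi(H)=\Omega(1/h)$ for all $h$-vertex tournaments $H$, and suggested that this might be the true behavior for prime $H$. As far as we know, no infinite family of prime tournaments had been shown to reach $\Omega(1/h)$. The bound for stars was the best available, and it is a factor of order $\log^2 h$ below Theorem~\ref{upper}. Theorem~\ref{main} shows that path tournaments exceed the proposed bound by a logarithmic factor.

The following fact is noted in Liu~\cite{Li2}. We include a proof.

\begin{prop}\label{pkprime}
For $k \ge 5$, the tournament $P_k$ is prime.
\end{prop}

\begin{proof}
Let $X$ be homogeneous with $|X| \ge 2$, and let $a$ and $b$ be the least and greatest indices of its vertices. If $a>1$, then $v_a \ra v_{a-1} \ra v_b$, which is impossible. So $a=1$, and similarly $b=k$. For $3 \le i \le k-2$ we have $v_1 \ra v_i \ra v_k$, so $v_i \in X$. Finally, $v_3 \ra v_2 \ra v_1$ and $v_k \ra v_{k-1} \ra v_{k-2}$, so $X=V(P_k)$.
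\end{proof}

\section{Examples}\label{examples}

Theorem~\ref{upper} comes from repeatedly substituting a random tournament into itself. We recall the construction, since it shows what a proof of Theorem~\ref{main} has to find.

Let $H$ be prime with $h \ge 5$ vertices, and put $N=\lfloor 2^{(h-3)/2}\rfloor$. In a uniformly random tournament on $N$ vertices, the expected number of $h$-sets that are transitive or induce $H$ is at most
\[
2N^h2^{-\binom h2} \le 2^{1-h}<1.
\]
So there is an $H$-free tournament $F$ on $N$ vertices with $\tr(F)<h$. Let $G_1=F$. Form $G_{j+1}$ by replacing each vertex of $F$ with a copy of $G_j$, and directing the edges between two copies as in $F$.

A copy of $H$ in $G_{j+1}$ would meet each of these parts in a homogeneous set of $H$. It would therefore lie inside one part or meet every part at most once. By induction, every $G_j$ is $H$-free. A transitive subtournament of $G_{j+1}$ meets fewer than $h$ parts, so $\tr(G_j)\le h^j$ for all $j$, while $|V(G_j)|=N^j$. Hence $\xi(H) \le \log h/\log N$, which proves Theorem~\ref{upper}.

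In these examples one finds about $h$ sets, all edges between which follow one order, by passing to sets of relative size $2^{-\Theta(h)}$. We will show that every large $P_k$-free tournament has about $\sqrt k$ such sets of relative size $2^{-O(k)}$.

\section{Preliminaries}\label{prelim}

Throughout this section $G$ is a tournament. For disjoint nonempty sets $X,Y \subseteq V(G)$, let $e(X,Y)$ be the number of edges from $X$ to $Y$, and put $d(X,Y)=e(X,Y)/(|X||Y|)$. We call the pair $(X,Y)$ \emph{forward} if $d(X,Y) \ge 1/10$. We fix
\[
c=2^{-35}.
\]

We will grow a copy of $P_k$ one vertex at a time, in the manner of the path argument of Gy\'arf\'as~\cite{Gy}, which Bousquet, Lagoutte, and Thomass\'e~\cite{BLT} applied to the Erd\H{o}s--Hajnal problem for graphs. In the next proposition, $U$ is the set of candidates for the next vertex, and $R$ is the set available for all later vertices. The point is that a forward pair can be replaced by another forward pair while $R$ shrinks by only a constant factor, however small $\delta$ is.

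\begin{prop}\label{advance}
Let $0<\delta\le1$, and let $U,R \subseteq V(G)$ be disjoint and nonempty, with $|R| \ge 2^{35}$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are $U_0 \subseteq U$ and $X \subseteq R$, with $|U_0| \ge |U|/50$ and $|X| \ge c|R|$, such that $d(U_0,X)\le\delta$ or $d(X,U_0) \le \delta$.
\item[(b)] There are $u \in U$ and a forward pair $(U',R')$ of subsets of $R$ such that $U' \Ra u \Ra R'$ and $|U'|,|R'| \ge c\delta|R|$. Moreover, $|R'| \ge c|R|$ if $(U,R)$ is forward.
\end{enumerate}
\end{prop}

\begin{proof}
For $y \in R$, let $N(y)$ be the set of predecessors of $y$ in $U$, and let $a(y)=|N(y)|/|U|$. If $(U,R)$ is forward, then the average of $a(y)$ is at least $1/10$, so at least $|R|/20$ vertices have $a(y) \ge 1/20$. Put $K=20000$, and divide $[0,1]$ into $K$ equal intervals. By the pigeonhole principle, there is $S \subseteq R$ such that
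\begin{itemize}
\item $|S| \ge |R|/(20K)\ge 10$,
\item $|a(y)-a(y')| \le 1/K$ for all $y,y' \in S$, and
\item if $(U,R)$ is forward, then $a(y) \ge 1/20$ for all $y \in S$.
\end{itemize}
For $u \in U$, let $S_u^+$ and $S_u^-$ be the sets of successors and predecessors of $u$ in $S$, and put $p(u)=|S_u^+|/|S|$. Let $q$ be the average of $p(u)(1-p(u))$ over $U$. Finally, let
\[
U^+=\{u \in U: p(u) \ge 49/50\}, \qquad U^-=\{u \in U: p(u) \le 1/50\}.
\]

\begin{case}
$q \ge 2/K$.
\end{case}

Put $f(u)=e(S_u^-,S_u^+)/|S|^2$, taken to be zero if either set is empty, and let $\bar f$ be its average over $U$. An edge $y \ra y'$ inside $S$ goes from $S_u^-$ to $S_u^+$ exactly when $u \in N(y')\setminus N(y)$. It goes from $S_u^+$ to $S_u^-$ exactly when $u \in N(y)\setminus N(y')$. The sizes of these two subsets of $U$ differ by at most $|U|/K$. Summing over the fewer than $|S|^2/2$ edges inside $S$ gives
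\[
|\bar f-(q-\bar f)| \le \frac1{2K}.
\]
Thus $\bar f \ge q/2-1/(4K) \ge q/4+1/(4K)$, and some $u \in U$ satisfies
\[
f(u) \ge \frac{p(u)(1-p(u))}{4}+\frac1{4K}.
\]
Since $f(u) \le \min(p(u),1-p(u))$, both $S_u^-$ and $S_u^+$ have size at least $|S|/(4K) \ge |R|/(80K^2) \ge c|R|$. Also $d(S_u^-,S_u^+) \ge 1/4$. So (b) holds with $U'=S_u^-$ and $R'=S_u^+$.

\begin{case}
$|U^+| \ge |U|/50$.
\end{case}

Let $X$ be the set of vertices of $S$ with at least $|S|/5$ successors in $S$. Every nonempty set $Z$ contains a vertex with at least $(|Z|-1)/2$ successors in $Z$. Therefore $|S\setminus X| \le 2|S|/5+1 \le |S|/2$, and so $|X| \ge |S|/2 \ge c|R|$.

If $d(X,U^+) \le \delta$, then (a) holds. Otherwise some $u \in U^+$ has at least $\delta|X|$ predecessors in $X$. Let $U'=X\cap S_u^-$ and $R'=S_u^+$. Then $|U'| \ge c\delta|R|$ and $|R'| \ge 49|S|/50 \ge c|R|$. Each vertex of $U'$ has at least $|S|/5-|S|/50 \ge |R'|/10$ successors in $R'$, so (b) holds.

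\begin{case}
$q<2/K$ and $|U^+|<|U|/50$.
\end{case}

Each $u \notin U^+\cup U^-$ has $p(u)(1-p(u)) \ge 1/100$. Since $q<10^{-4}$, there are at most $|U|/100$ such vertices. It follows that $|U^-| \ge |U|/50$, and that the average of $p(u)$ is less than
\[
\frac1{50}+\frac1{100}+\frac1{50}=\frac1{20}.
\]
This average equals the average of $a(y)$ over $S$, so $(U,R)$ is not forward.

Let $X$ be the set of vertices of $S$ with at least $|S|/5$ predecessors in $S$. As in Case~2, $|X| \ge |S|/2$. If $d(U^-,X) \le \delta$, then (a) holds. Otherwise some $u \in U^-$ has at least $\delta|X|$ successors in $X$. Let $U'=S_u^-$ and $R'=X \cap S_u^+$. Both sets have size at least $c\delta|R|$, and each vertex of $R'$ has at least $|S|/5-|S|/50\ge|U'|/10$ predecessors in $U'$. So (b) holds.
\end{proof}

The other two propositions concern sequences of sets with few edges going backwards. Such sequences are a standard tool in this subject; see \cite{BCC,Ch1}.

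\begin{defn}
A \emph{blockade} is a sequence $(B_1,\dots,B_r)$ of pairwise disjoint nonempty subsets of $V(G)$, called its \emph{blocks}. Its \emph{length} is $r$ and its \emph{width} is $\min_i|B_i|$. A \emph{backedge} is an edge from $B_j$ to $B_i$ with $i<j$. The blockade is \emph{$\epsilon$-sparse} if $d(B_j,B_i) \le \epsilon$ whenever $i<j$, and \emph{complete} if it has no backedges.
\end{defn}

Sparse blockades can be lengthened by the usual process of cleaning the blocks and working inside each of them, as in \cite{EH}.

\begin{prop}\label{compose}
Let $r \ge 2$ be an integer, and let $0<w\le1$ and $\epsilon>0$. Suppose that every $S \subseteq V(G)$ with $|S| \ge 1/w$ contains an $\epsilon$-sparse blockade of length $r$ and width at least $w|S|$. Then for each $j \ge 1$, every $S\subseteq V(G)$ with $|S| \ge (2/w)^j$ contains a $16r^{j+1}\epsilon$-sparse blockade of length $r^j$ and width at least $(w/2)^j|S|$.
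\end{prop}

\begin{proof}
We use induction on $j$, the case $j=1$ being immediate. Let $j \ge 2$, and take an $\epsilon$-sparse blockade $(B_1,\dots,B_r)$ in $S$ of width at least $w|S|$. Let $B_i'$ consist of the vertices of $B_i$ that, for every $\ell \ne i$, are incident with at most $4r\epsilon|B_\ell|$ backedges whose other end is in $B_\ell$. By Markov's inequality, $|B_i'| \ge 3|B_i|/4$.

For $i=1,\dots,r$ in turn, we choose a blockade of length $r^{j-1}$ inside $B_i'$. When we reach $i$, fewer than $r^j$ blocks have been chosen. Each of them, say $Z$, lies in some $B'_\ell$ with $\ell<i$, so $d(B_i,Z) \le 4r\epsilon$. Hence at most $|B_i|/(4r^j)$ vertices of $B_i$ have more than $16r^{j+1}\epsilon|Z|$ successors in $Z$. Delete these vertices from $B_i'$, for every $Z$. At least $|B_i|/2 \ge (w/2)|S|$ vertices remain, and we apply the inductive hypothesis to them. The $r$ blockades obtained, listed in order, form the required blockade.
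\end{proof}

To remove the remaining backedges we use a second ordering of $P_{2m}$, namely
\begin{equation}\label{order}
v_2,\ v_1,\ v_4,\ v_3,\ \dots,\ v_{2m},\ v_{2m-1}.
\end{equation}
The only edges directed against this ordering are $v_{2i+1} \ra v_{2i}$ for $1 \le i<m$, and these are pairwise disjoint. Thus $P_{2m}$ is a matching tournament in the sense of~\cite{Li1}. The next proof includes a simple ordered Ramsey argument for this matching; compare the treatment of general ordered matchings by Conlon, Fox, Lee, and Sudakov~\cite{CFLS}.

\begin{prop}\label{purify}
Let $m,t \ge 2$ be integers, and suppose that $G$ is $P_{2m}$-free. If $G$ has an $\epsilon$-sparse blockade of length $m(m+1)t$ and width at least $W$, where $\epsilon \le 4^{-t}/(64m^2)$, then $G$ has a complete blockade of length $t$ and width at least $2^{-t}W$.
\end{prop}

\begin{proof}
Call a pair $(Y,Z)$ of disjoint nonempty sets \emph{tangled} if there is an edge from $Z'$ to $Y'$ whenever $Y' \subseteq Y$ and $Z' \subseteq Z$ satisfy $|Y'| \ge |Y|/2$ and $|Z'| \ge |Z|/2$. Define a graph $\Gamma$ on the blocks as follows. If $B$ comes before $B'$, they are adjacent when there is a tangled pair $(Y,Z)$ with $Y \subseteq B$, $Z \subseteq B'$, $|Y| \ge 2^{-t}|B|$, and $|Z| \ge 2^{-t}|B'|$.

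Suppose $\Gamma$ has $t$ pairwise nonadjacent blocks. Consider the pairs of these blocks one at a time. For each pair, discard at most half of what remains of each block, so that no backedge is left between the two. Each block is treated $t-1$ times and so always retains at least a $2^{-t}$ fraction of its vertices. Every step is therefore possible, by nonadjacency. The result is the required complete blockade.

We may thus assume that $\Gamma$ has no stable set of size $t$, and we derive a contradiction by finding $P_{2m}$. Label the blocks, in lexicographic order, by the pairs $(x,y)$ with $1 \le x \le mt$ and $1 \le y \le m+1$. Put $Q_1=\{1,\dots,mt\}$. For $1\le i<m$, let $Q_{i+1}$ be the set of $x \in Q_i$ such that $(x,m+1-i)$ is adjacent to $(x',m+1-i)$ for some $x' \in Q_i$ with $x'<x$. The blocks $(x,m+1-i)$ with $x \in Q_i\setminus Q_{i+1}$ are pairwise nonadjacent, so $|Q_{i+1}|>|Q_i|-t$. Hence $Q_m$ is nonempty.

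Working backwards from $Q_m$, we find $x_1<\dots<x_m$ such that $(x_i,m+1-i)$ is adjacent to $(x_{i+1},m+1-i)$ for all $i<m$. Assign the block $(x_i,m+1-i)$ to $v_{2i}$ and the block $(x_i,m+2-i)$ to $v_{2i-1}$. These blocks are distinct and occur in the order \eqref{order}. For $i<m$ the blocks of $v_{2i}$ and $v_{2i+1}$ are adjacent; let $(Y_{2i},Y_{2i+1})$ be a tangled pair witnessing this. Let $Y_1$ and $Y_{2m}$ be the whole blocks of $v_1$ and $v_{2m}$.

Write $h=2m$. Between any two of the sets $Y_a$, the density of backedges is at most $4^t\epsilon \le 1/(16h^2)$. Call a vertex of $Y_a$ \emph{bad} if, for some $b \ne a$, it is incident with more than $|Y_b|/(4h)$ backedges whose other end is in $Y_b$. At most a quarter of $Y_a$ is bad.

We now choose vertices $y_a \in Y_a$, none of them bad. We choose the pairs $(y_{2i},y_{2i+1})$ for $1\le i<m$ one at a time, and then $y_1$, and then $y_{2m}$. At each stage, at most a quarter of an unused set $Y_a$ is joined by a backedge to a vertex already chosen. So at least half of $Y_a$ consists of vertices that are neither bad nor so joined, and we choose among these. Since $(Y_{2i},Y_{2i+1})$ is tangled, we can arrange that $y_{2i+1} \ra y_{2i}$. These are the only backedges among the chosen vertices, which therefore induce $P_{2m}$.
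\end{proof}

\section{Proof of theorem}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put
\[
s=\lfloor\sqrt k\rfloor \ge 256, \qquad t=\lfloor s/4\rfloor, \qquad \delta=2^{-s}, \qquad \lambda=c^2\delta.
\]
By a \emph{path} we mean a sequence $(v_1,\dots,v_i)$ of distinct vertices, possibly empty, whose edges are directed as in the definition of $P_i$. The proof has three steps.

\begin{step}
Finding a sparse blockade
\end{step}

We show that every $P_k$-free tournament $G$ with $n \ge 2^{39k}$ vertices has a $2\delta$-sparse blockade of length $s$ and width at least $2^{-39k}n$.

The plan is to grow a path using Proposition~\ref{advance}. Whenever the path cannot be extended, we obtain a block. We then undo the last extension, together with everything done after it, and continue inside the set of candidates that failed. The shrinking caused by the undone moves is not carried forward, and this is why many blocks can be found for a total loss of only $2^{O(k)}$.

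A \emph{history} consists of a word $\sigma=\sigma_1\dots\sigma_\ell$ in the letters $\A$ (advance) and $\B$ (block), where $\ell\ge0$, and sets $V(G)=R_0 \supseteq R_1 \supseteq \dots \supseteq R_\ell$, such that the following hold for $1\le j\le \ell$.
\begin{enumerate}
\item[(H1)] $|R_j| \ge \lambda|R_{j-1}|$. If $j \ge 2$ and $\sigma_{j-1}=\sigma_j=\A$, then $|R_j| \ge c|R_{j-1}|$.
\item[(H2)] Suppose $\sigma_j=\A$, and exactly $i$ earlier letters are $\A$. Then there is a set $U_j \subseteq R_{j-1}\setminus R_j$ with $|U_j| \ge c\delta|R_{j-1}|$ such that $(U_j,R_j)$ is forward. There is also a path $(v_1,\dots,v_i)$, disjoint from $U_j\cup R_j$, such that $\{v_1,\dots,v_i\} \Ra R_j$ and $(v_1,\dots,v_i,u)$ is a path for every $u \in U_j$.
\item[(H3)] Suppose $\sigma_j=\B$. Then there is a set $X_j \subseteq R_{j-1}\setminus R_j$ with $|X_j| \ge 2^{-39k}n$ such that either every vertex of $R_j$ has at most $2\delta|X_j|$ successors in $X_j$, or every vertex of $R_j$ has at most $2\delta|X_j|$ predecessors in $X_j$.
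\end{enumerate}
The empty word gives a history, and an initial segment of a history is a history.

\begin{claim}\label{size}
A history with fewer than $s$ letters $\B$ has $\ell<k+s$ and $|R_\ell| \ge 2^{-38k}n$.
\end{claim}

There are fewer than $k$ letters $\A$, since otherwise (H2) gives a copy of $P_k$. This bounds $\ell$. The second inequality of (H1) applies unless $j=1$, or $\sigma_j=\B$, or $\sigma_{j-1}=\B$, and there are at most $2s$ such indices $j$. Since $140s\le s^2\le k$,
\[
|R_\ell| \ge c^k\lambda^{2s}n=2^{-35k-140s-2s^2}n \ge 2^{-38k}n.
\]

\begin{claim}\label{many}
Some history has at least $s$ letters $\B$.
\end{claim}

Suppose not. By Claim~\ref{size}, only finitely many words belong to histories. Order words as in a dictionary, with $\A$ before $\B$ and with each word before its proper extensions. Choose a history whose word $\sigma$ is last in this order. Claim~\ref{size} gives $|R_\ell| \ge 2^k \ge 2^{35}$.

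Suppose first that $\sigma$ has no letter $\A$. Partition $R_\ell$ into two sets of size at least $|R_\ell|/3$, and name them $U_{\ell+1}$ and $R_{\ell+1}$ so that $d(U_{\ell+1},R_{\ell+1}) \ge 1/2$. With the empty path in (H2), this gives a history with word $\sigma\A$, a contradiction.

Now let $j$ be the last index with $\sigma_j=\A$, and take $U_j$ and $(v_1,\dots,v_i)$ from (H2). Since $R_\ell \subseteq R_j$, the sets $U_j$ and $R_\ell$ are disjoint, and we apply Proposition~\ref{advance} to them.

Suppose outcome (b) holds, with $u$, $U'$, and $R'$. Put $U_{\ell+1}=U'$ and $R_{\ell+1}=R'$. We have $\{v_1,\dots,v_i\} \Ra U'\cup R'$ and $U' \Ra u \Ra R'$, so (H2) holds at index $\ell+1$ with the path $(v_1,\dots,v_i,u)$. For (H1), we have $|R'| \ge c\delta|R_\ell| \ge \lambda|R_\ell|$. If $\sigma_\ell=\A$, then $j=\ell$ and $(U_j,R_\ell)$ is forward, so $|R'| \ge c|R_\ell|$. Thus $\sigma\A$ is the word of a history, a contradiction.

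So outcome (a) holds, with $U_0 \subseteq U_j$ and $X \subseteq R_\ell$. By Markov's inequality there is $Y \subseteq U_0$ with $|Y| \ge |U_0|/2$ such that either all vertices of $Y$ have at most $2\delta|X|$ successors in $X$, or all have at most $2\delta|X|$ predecessors in $X$. The sets $X$ and $Y$ are disjoint subsets of $R_{j-1}$, and
\[
|Y| \ge \frac{|U_j|}{100} \ge \lambda|R_{j-1}|, \qquad |X| \ge c|R_\ell| \ge 2^{-39k}n.
\]
Hence the sets $R_0,\dots,R_{j-1},Y$ form a history with word $\sigma_1\dots\sigma_{j-1}\B$, where $X$ serves as $X_j$. This word comes after $\sigma$, and this last contradiction proves the claim.

\medskip

Take $s$ of the sets $X_j$ from a history given by Claim~\ref{many}. If $j<j'$, then $X_{j'} \subseteq R_j$, so these sets are pairwise disjoint. List first those that satisfy the first alternative of (H3), in increasing order of $j$, and then the others, in decreasing order of $j$.

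Let $j<j'$. If $X_j$ is of the first kind, it is listed before $X_{j'}$, and $d(X_{j'},X_j) \le 2\delta$. Otherwise it is listed after $X_{j'}$, and $d(X_j,X_{j'}) \le 2\delta$. So the list is a $2\delta$-sparse blockade of the required length and width.

\begin{step}
Finding a complete blockade
\end{step}

We show that every $P_k$-free tournament $G$ with $n \ge 2^{200k}$ vertices has a complete blockade of length $t$ and width at least $2^{-201k}n$.

Step~1 applies to every subtournament of $G$ with at least $2^{39k}$ vertices. We may therefore use Proposition~\ref{compose} with $r=s$, $w=2^{-39k}$, and $j=5$. It gives an $\epsilon$-sparse blockade of length $s^5$ and width at least $2^{-200k}n$, where $\epsilon=32s^62^{-s}$.

Let $m=\lceil k/2\rceil$. Then $G$ is $P_{2m}$-free and $m \le s^2$, so $m(m+1)t \le s^5$. Also
\[
64m^24^t\epsilon \le 2^{11}s^{10}2^{-s/2} \le 1,
\]
because $s \ge 256$. Applying Proposition~\ref{purify} to the first $m(m+1)t$ blocks gives a complete blockade of length $t$ and width at least $2^{-200k-t}n \ge 2^{-201k}n$.

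\begin{step}
The induction
\end{step}

Let $\gamma=(\log t)/(201k)$. We prove by induction on $n$ that every $P_k$-free tournament $G$ with $n$ vertices has $\tr(G) \ge n^\gamma$. This is clear for $n \le 1$. For $2 \le n \le 16$ we have $\tr(G) \ge 2 \ge n^\gamma$.

Suppose $16<n<2^{200k}$, and put $x=\log n$. Every tournament on $n$ vertices has a transitive subtournament of order at least $\log n$ (Stearns~\cite{St}). Since $(\log x)/x$ is decreasing for $x \ge 4$,
\[
\frac{\log \tr(G)}{\log n} \ge \frac{\log x}{x} \ge \frac{\log(200k)}{200k} \ge \gamma.
\]

Finally, suppose $n \ge 2^{200k}$, and take the complete blockade from Step~2. Each block has fewer than $n$ vertices, so the inductive hypothesis applies to it. Transitive subsets of the blocks have a transitive union, and therefore
\[
\tr(G) \ge t\left(2^{-201k}n\right)^\gamma=n^\gamma.
\]

As $k\ge2^{16}$, we have $t \ge \sqrt k/16 \ge k^{1/4}$. Thus $\gamma \ge (\log k)/(804k)$, and the theorem follows.
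\end{proof}

\section{Prime tournaments with large coefficients}\label{largest}

For $h \ge 5$, let $\xi^*(h)$ be the maximum of $\xi(H)$ over all prime tournaments $H$ with $h$ vertices. Theorem~\ref{main}, Proposition~\ref{pkprime}, and Theorem~\ref{upper} together give the following.

\begin{thm}\label{extremal}
For $h \ge 2^{16}$,
\[
\frac{\log h}{804h} \le \xi(P_h) \le \xi^*(h) \le (2+o(1))\frac{\log h}{h}.
\]
In particular, both $\xi(P_h)$ and $\xi^*(h)$ are $\Theta(\log h/h)$.
\end{thm}

The \emph{dichromatic number} of a tournament is the least number of transitive sets needed to partition its vertices. Theorem~\ref{main} also sharpens the bound on this number obtained in~\cite{Ch2}.

\begin{cor}
For $k \ge 2^{16}$, every $P_k$-free tournament with $n$ vertices has dichromatic number at most $2n^{1-(\log k)/(804k)}$. For infinitely many $n$ there is one with dichromatic number at least $n^{1-(2+o(1))(\log k)/k}$, where the $o(1)$ term depends only on $k$.
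\end{cor}

\begin{proof}
Let $\beta=(\log k)/(804k)$. Repeatedly remove a largest transitive set, and number the vertices $n,n-1,\dots,1$ in their order of removal. At least $i$ vertices are present when the set containing vertex $i$ is chosen, so that set has size at least $i^\beta$. The number of sets is therefore at most
\[
\sum_{i=1}^n i^{-\beta} \le \frac{n^{1-\beta}}{1-\beta} \le 2n^{1-\beta}.
\]
For the second statement, take the tournaments $G_j$ of Section~\ref{examples} with $H=P_k$. Each needs at least $|V(G_j)|/\tr(G_j)$ sets.
\end{proof}

\begin{rem}
Theorem~\ref{extremal} does not determine the leading constant. We do not know whether $h\,\xi(P_h)/\log h$ or $h\,\xi^*(h)/\log h$ converges.
\end{rem}

\end{document}
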